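\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\CC}{\operatorname{C}}
\newcommand{\ZZ}{\operatorname{Z}}

\begin{document}

\title{Bounded cohomology of groups with commuting conjugates via a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fournier-Facio and Lodha that groups with commuting conjugates have vanishing second bounded cohomology with trivial real coefficients. A bounded primitive of a given cocycle is written down as a geometric series. The only inputs are the cocycle identity and the fact that a bounded homomorphism to $\mathbf{R}$ is zero. We then show that the same series, combined with the Eilenberg--Zilber Theorem, gives vanishing in every positive degree.
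\end{abstract}

\section{Introduction}

The \emph{second bounded cohomology} $\HH^2_b(G;\mathbf{R})$ of a group $G$ controls its stable commutator length \cite{bavard} and constrains its actions on the circle \cite{ghys}. It is zero for amenable groups \cite{johnson}, and also for many nonamenable transformation groups in which supports can be moved off themselves. The algebraic trace of such a displacement is the following property.

\begin{definition}
A group $G$ has \emph{commuting conjugates} if each finitely generated subgroup $H \leq G$ commutes elementwise with $H^c := c^{-1}Hc$ for some $c \in G$.
\end{definition}

Kotschick used commuting conjugates to prove the vanishing of stable commutator length \cite{kotschick}. Fournier-Facio and Lodha strengthened this to the next statement, on which their computations for groups acting on $1$-manifolds rest.

\begin{theorem}[Fournier-Facio--Lodha {\cite[Theorem 1.2]{FFL}}]
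\label{thm:main}
If $G$ has commuting conjugates, then $\HH^2_b(G;\mathbf{R}) = 0$.
\end{theorem}

Our main purpose is to give a simpler proof. The argument in \cite{FFL} selects the homogeneous representative of a class, passes to the associated central extension, and reaches a contradiction by doubling a value of the cocycle. It calls on Bouarich's theorem that homogeneous representatives exist and are unique \cite{bouarich}, on the correspondence between $2$-cocycles and central extensions, on the vanishing of bounded cohomology for abelian groups, and on the conjugacy invariance of homogeneous quasimorphisms.

None of these is needed. Let $\omega$ be \emph{any} bounded $2$-cocycle, let $H$ commute with $H^c$, and let $d(x) := xx^c$. The cocycle identity shows that on $H$ we have
$$\omega = \tfrac12\, \delta\beta + \tfrac12\, d^*\omega, \qquad \text{where } \beta(x) := \omega(x,x^c) + \omega(x,c) - \omega(c,x^c).$$
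So $\omega|_H$ is a bounded coboundary up to an error of norm at most $\frac12\|\omega\|_\infty$. Repeating this step removes the error, and the primitives obtained on different subgroups automatically agree. Section \ref{s:criterion} contains the complete proof, which quotes no outside result. \\

Homogeneous representatives and central extensions are tools specific to degree $2$. Once they are gone, the argument extends to higher degrees.

\begin{theorem}
\label{thm:all}
If $G$ has commuting conjugates, then $\HH^n_b(G;\mathbf{R}) = 0$ for all $n \geq 1$.
\end{theorem}

To our knowledge Theorem \ref{thm:all} is new. The closest result is due to Campagnolo, Fournier-Facio, Lodha and Moraschini \cite{ccc}, following work of Monod \cite{lamplighters}. They prove vanishing in all positive degrees, with all separable dual coefficients, under the stronger hypothesis of \emph{commuting cyclic conjugates}, which also constrains the powers of $c$. The two hypotheses are compared in \cite{displacement}. We assume nothing about the powers of $c$, but we treat only trivial coefficients.

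\begin{remark}
Several of the ideas used here come from earlier work. The map $x \mapsto xx^c$ and the factor $2$ that it produces are taken from \cite{FFL}, and products of commuting copies were applied to quasimorphisms in \cite{kotschick}. The two computations in Section \ref{s:criterion} are low-degree cases of classical chain homotopies, those for inner automorphisms and for direct products. Summing a geometric series along a doubling map goes back to Hyers \cite{hyers}, and Clausen and Scholze kill bounded cocycles in this way using multiplication by $2$ on a compact abelian group \cite[Lecture IV]{condensed}. An induction on the degree that disposes of the mixed terms of a product appears in \cite{mather, MM, loeh, binate}, and primitives are assembled over directed unions in \cite{binate}. Our contribution is to observe that commuting conjugates suffice to run the geometric series on an arbitrary bounded cocycle.
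\end{remark}

\textbf{Organization:} Section \ref{s:preli} fixes notation. Theorem \ref{thm:main} is proved in Section \ref{s:criterion}. Section \ref{s:higher}, which is not needed for Theorem \ref{thm:main}, contains the proof of Theorem \ref{thm:all}.

\section{Preliminaries}
\label{s:preli}

Groups are discrete, and $x^c := c^{-1}xc$, so that $cx^c = xc$. Coefficients are real and trivial, and we drop them from the notation.

Let $\CC^n_b(G) := \ell^\infty(G^n)$, with the supremum norm. The \emph{bounded cohomology} $\HH^\bullet_b(G)$ is the cohomology of $\CC^\bullet_b(G)$ for the differential that is zero on $\CC^0_b(G) = \mathbf{R}$ and is given for $n \geq 1$ by
\begin{align*}
\delta f(x_1,\ldots,x_{n+1}) := f(x_2,\ldots,x_{n+1}) &+ \sum_{i=1}^n (-1)^i f(x_1,\ldots,x_ix_{i+1},\ldots,x_{n+1}) \\
&+ (-1)^{n+1} f(x_1,\ldots,x_n).
\end{align*}
The bounded $n$-cocycles form a closed subspace $\ZZ^n_b(G)$. They are not assumed to be normalized. Precomposition with a homomorphism $\varphi$ is denoted by $\varphi^*$; it commutes with $\delta$ and does not increase norms.

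In degree $1$ the formula reads $\delta b(x,y) = b(x) + b(y) - b(xy)$. If $\delta b = 0$, then $b(x^k) = k\,b(x)$ for all $k \geq 1$. Hence, on any group,
\begin{equation}
\label{eq:hom}
b \text{ bounded and } \delta b = 0 \quad \Longrightarrow \quad b = 0.
\end{equation}

\section{The criterion}
\label{s:criterion}

Fix a group $G$ and a cocycle $\omega \in \ZZ^2_b(G)$. We first compute how $\omega$ changes under conjugation, and then how it changes under doubling.

\begin{lemma}
\label{lem:conj}
Let $c \in G$ and set $\gamma_c(x) := \omega(x,c) - \omega(c,x^c)$. Then
$$\delta\gamma_c(x,y) = \omega(x,y) - \omega(x^c,y^c) \qquad \text{for all } x,y \in G.$$
Moreover, $\omega(x,c) = \omega(c,x)$ whenever $x$ commutes with $c$.
\end{lemma}

\begin{proof}
The formula is the alternating sum of the three identities
\begin{alignat*}{2}
0 &= \delta\omega(x,y,c) &&= \omega(y,c) - \omega(xy,c) + \omega(x,yc) - \omega(x,y), \\
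0 &= \delta\omega(x,c,y^c) &&= \omega(c,y^c) - \omega(xc,y^c) + \omega(x,yc) - \omega(x,c), \\
0 &= \delta\omega(c,x^c,y^c) &&= \omega(x^c,y^c) - \omega(xc,y^c) + \omega(c,(xy)^c) - \omega(c,x^c).
\end{alignat*}
On the centralizer of $c$ it says that $\delta\gamma_c = 0$, so $\gamma_c$ vanishes there by \eqref{eq:hom}.
\end{proof}

\begin{lemma}
\label{lem:double}
Suppose that $H \leq G$ commutes with $H^c$, so that $d(x) := xx^c$ is a homomorphism $H \to G$. Then there is a function $\beta : H \to \mathbf{R}$ such that
$$2\,\omega|_H - d^*\omega = \delta\beta \qquad \text{and} \qquad \|\beta\|_\infty \leq 3\|\omega\|_\infty.$$
\end{lemma}

\begin{proof}
For all $x,u,y,v \in G$, the identities $\delta\omega(xu,y,v) = 0$ and $\delta\omega(x,u,y) = 0$ give
$$\omega(x,u) + \omega(y,v) + \omega(xu,yv) = \omega(u,y) + \omega(x,uy) + \omega(xuy,v).$$
If $u$ and $y$ commute, then by Lemma \ref{lem:conj} the right side does not change when they are swapped, so neither does the left side. For $x,y \in H$, $u = x^c$ and $v = y^c$, this means that
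$$\omega(x,x^c) + \omega(y,y^c) + \omega(d(x),d(y)) = \omega(x,y) + \omega(x^c,y^c) + \omega(xy,(xy)^c).$$
Writing $\kappa(x) := \omega(x,x^c)$, we have shown that
$$\delta\kappa(x,y) = \omega(x,y) + \omega(x^c,y^c) - d^*\omega(x,y).$$
Now add the formula of Lemma \ref{lem:conj}, and take $\beta := \kappa + \gamma_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H \leq G$ be finitely generated, and let $\varphi_0 : H \to G$ be the inclusion. Given a homomorphism $\varphi_k : H \to G$, its image is finitely generated, so Lemma \ref{lem:double} applies to it and provides maps $d_k$ and $\beta_k$. Set $\varphi_{k+1} := d_k \circ \varphi_k$. Then
$$2^{-k}\varphi_k^*\omega - 2^{-k-1}\varphi_{k+1}^*\omega = \delta\big(2^{-k-1}\varphi_k^*\beta_k\big).$$
Sum over $k \geq 0$. The left side telescopes and $\omega$ is bounded, so
$$\omega|_H = \delta b_H, \qquad \text{where } b_H := \sum_{k \geq 0} 2^{-k-1}\varphi_k^*\beta_k \text{ satisfies } \|b_H\|_\infty \leq 3\|\omega\|_\infty.$$
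If $K$ is another finitely generated subgroup, then $b_H - b_K$ vanishes on $H \cap K$ by \eqref{eq:hom}. Thus the $b_H$ are the restrictions of one function $b : G \to \mathbf{R}$, with $\|b\|_\infty \leq 3\|\omega\|_\infty$. Any two elements lie in a finitely generated subgroup, so $\omega = \delta b$.
\end{proof}

\begin{remark}
The proof is unchanged if $\mathbf{R}$ is replaced by any Banach space with the trivial action.
\end{remark}

\section{Higher degrees}
\label{s:higher}

Two adjustments are needed for Theorem \ref{thm:all}. Bounded primitives are no longer unique, so we pass from finitely generated subgroups to $G$ along an ultrafilter. The computation in Lemma \ref{lem:double} is replaced by the next proposition, in which $i_1, i_2, \Delta : G \to G \times G$ denote the inclusions of the two factors and of the diagonal.

\begin{proposition}
\label{prop:additive}
Let $n \geq 1$, and let $G$ be a group such that $\HH^q_b(G) = 0$ for $0 < q < n$. Then $\Delta^* = i_1^* + i_2^*$ as maps $\HH^n_b(G \times G) \to \HH^n_b(G)$.
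\end{proposition}

We deduce the theorem first, and prove the proposition afterwards.

\subsection{The doubling operator}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By induction we may assume that $\HH^q_b(G) = 0$ for $0 < q < n$.

Let $\mathcal{F}$ be the set of finitely generated subgroups of $G$. For each $H \in \mathcal{F}$ choose $c_H \in G$ such that $H$ commutes with $H^{c_H}$. The sets $\{H \in \mathcal{F} : H \geq K\}$, for $K \in \mathcal{F}$, have the finite intersection property, so they all belong to some ultrafilter $\mathcal{U}$ on $\mathcal{F}$. In each degree $m$, define a linear map $M : \CC^m_b(G) \to \CC^m_b(G \times G)$ of norm at most $1$ by
$$Mf\big((x_1,y_1),\ldots,(x_m,y_m)\big) := \lim_{H \to \mathcal{U}} f\big(x_1y_1^{c_H},\ldots,x_my_m^{c_H}\big).$$
The map $(x,y) \mapsto xy^{c_H}$ is a homomorphism on $H \times H$, and each finite subset of $G$ lies in $\mathcal{U}$-almost every $H$. Hence $M$ commutes with $\delta$. So $T := \Delta^*M$ is an operator of norm at most $1$ on the Banach space $\ZZ^n_b(G)$.

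\begin{claim}
\label{claim:two}
For every $\eta \in \ZZ^n_b(G)$ we have $[T\eta] = 2[\eta]$ in $\HH^n_b(G)$.
\end{claim}

\begin{proof}[Proof of Claim]
By Proposition \ref{prop:additive} we have $[T\eta] = [i_1^*M\eta] + [i_2^*M\eta]$, and $i_1^*M\eta = \eta$ by definition. For $c \in G$, set
$$\gamma_c(x_1,\ldots,x_{n-1}) := \sum_{j=0}^{n-1} (-1)^{j+1}\eta(x_1,\ldots,x_j,c,x_{j+1}^c,\ldots,x_{n-1}^c).$$
Expanding $\sum_{j=0}^n (-1)^j \delta\eta(x_1,\ldots,x_j,c,x_{j+1}^c,\ldots,x_n^c) = 0$, as in Lemma \ref{lem:conj}, gives the usual prism identity
$$\delta\gamma_c(x_1,\ldots,x_n) = \eta(x_1,\ldots,x_n) - \eta(x_1^c,\ldots,x_n^c).$$
Since $\|\gamma_c\|_\infty \leq n\|\eta\|_\infty$ for all $c$, the pointwise limit $\gamma := \lim_{H \to \mathcal{U}} \gamma_{c_H}$ is a bounded cochain, and $\delta\gamma = \eta - i_2^*M\eta$. Thus $[i_2^*M\eta] = [\eta]$.
\end{proof}

Now let $\omega \in \ZZ^n_b(G)$. The series $\eta := \sum_{k \geq 0} 2^{-k-1}T^k\omega$ converges in $\ZZ^n_b(G)$, and $\omega = 2\eta - T\eta$. By Claim \ref{claim:two}, $[\omega] = 0$.
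\end{proof}

\subsection{Direct products}

We use one classical result. It is \cite[Theorem 8.5.1]{weibel}, applied in the opposite of the category of real vector spaces.

\begin{theorem}[Eilenberg--Zilber]
\label{thm:EZ}
Let $K^{\bullet,\bullet}$ be a bicosimplicial vector space. The cohomology of the diagonal complex $(K^{m,m})_{m \geq 0}$ is isomorphic, naturally in $K$, to that of the total complex $\big(\bigoplus_{p+q=m} K^{p,q}\big)_{m \geq 0}$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:additive}]
For groups $A$ and $B$, let $K^{p,q} := \ell^\infty(A^p \times B^q)$. Precomposition with the face and degeneracy maps of the two bar constructions preserves boundedness, and makes $K$ a bicosimplicial vector space. Its diagonal complex is $\CC^\bullet_b(A \times B)$. Its total differential is $D = \delta' + (-1)^p\delta''$, where $\delta'$ and $\delta''$ denote $\delta$ in the variables from $A$ and from $B$ respectively.

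Recall that $\delta$ vanishes on $0$-cochains. So $D$ vanishes on $K^{0,0}$, and the rest of the total complex is the direct sum of three subcomplexes: the terms with $q = 0$, the terms with $p = 0$, and the complex $R(A,B)$ of terms with $p,q \geq 1$. Theorem \ref{thm:EZ} therefore gives an isomorphism, natural in $A$ and $B$:
\begin{equation}
\label{eq:split}
\HH^n_b(A \times B) \cong \HH^n_b(A) \oplus \HH^n_b(B) \oplus \HH^n(R(A,B)).
\end{equation}

\begin{claim}
\label{claim:mixed}
$\HH^n(R(G,G)) = 0$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $0 < q < n$. By hypothesis $\delta : \CC^{q-1}_b(G) \to \ZZ^q_b(G)$ is onto. By the Open Mapping Theorem, there is a constant $L$ such that each $f \in \ZZ^q_b(G)$ has a primitive of norm at most $L\|f\|_\infty$. Apply this separately for each value of the first $p$ variables: every element of $K^{p,q}$ killed by $\delta''$ belongs to $\delta''K^{p,q-1}$. In particular, such an element is zero when $q = 1$.

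Let $z$ be a non-zero $n$-cocycle of $R(G,G)$, and let $z_{p,q}$ be its non-zero component with $p$ minimal. Then $0 < q < n$, and the $(p,q+1)$-component of $Dz = 0$ reads $\delta''z_{p,q} = 0$. Hence $q \geq 2$, and $z_{p,q} = (-1)^p\delta''w$ for some $w \in K^{p,q-1} \subset R(G,G)$. All non-zero components of $z - Dw$ have first index greater than $p$. After finitely many such steps we arrive at $0$, so $z$ is a coboundary.
\end{proof}

Apply the naturality of \eqref{eq:split} to the inclusions of $G \times 1$ and $1 \times G$ in $G \times G$. It shows that a class killed by $i_1^*$ has zero first component, and that a class killed by $i_2^*$ has zero second component. By Claim \ref{claim:mixed}, a class killed by both is zero.

Finally, let $\pi_1, \pi_2 : G \times G \to G$ be the projections, and let $\alpha \in \HH^n_b(G \times G)$. The maps $\pi_1 \circ i_2$ and $\pi_2 \circ i_1$ factor through the trivial group, so they induce zero in degree $n$. Thus $\alpha - \pi_1^*i_1^*\alpha - \pi_2^*i_2^*\alpha$ is killed by $i_1^*$ and $i_2^*$, and so it vanishes. Applying $\Delta^*$ gives $\Delta^*\alpha = i_1^*\alpha + i_2^*\alpha$.
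\end{proof}

The triviality of the action on the coefficients was used both in \eqref{eq:hom} and in \eqref{eq:split}. Our method therefore does not decide whether the full conclusion of \cite{ccc} holds under the weaker hypothesis (see the last section of \cite{displacement} for problems of this kind).

\begin{question}
Let $G$ have commuting conjugates, and let $E$ be a separable dual Banach $G$-module. Is $\HH^n_b(G;E) = 0$ for all $n \geq 1$?
\end{question}

\end{document}
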